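# Linear Space Lower Bounds for Set Agreement with Anonymous Processes or Bounded Registers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, the number of read/write registers needed for obstruction-free $k$-set agreement among $n$ processes in two settings. Anonymous processes need at least $(\lfloor n/2\rfloor-k)/2$ registers, however large the registers are. Their space complexity is therefore $\Theta(n)$ for all $k\le(1/2-\varepsilon)n$. Processes with identifiers need at least $(n-k)/(b+2)$ registers with $b$ values each. For constant $b$ and $k+1$ possible inputs, this gives $\Theta(n)$ for all $k\le(1-\varepsilon)n$.

The best published lower bound in both settings was $\lceil n/k\rceil$, which is constant when $k$ is linear in $n$. Our bounds also hold for randomized wait-free algorithms. They follow from one crash-tolerant simulation, in which copycat processes erase the traces of solo executions.

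## 1 Introduction

We study how much shared memory is needed for *$k$-set agreement* [7]. In this task each of $n$ asynchronous processes receives an input and must decide the input of some process. At most $k$ different values may be decided, so the case $k=1$ is consensus. For $k<n$ there is no deterministic wait-free solution from registers. There are, however, randomized wait-free solutions, and *obstruction-free* ones, in which a process decides if it runs alone for long enough.

The number of registers these solutions need is a well-known open problem. Bouzid, Raynal and Sutra [4] showed that $n-k+1$ registers suffice, even for *anonymous* processes, which have no identifiers and run the same program. Ellen, Gelashvili and Zhu [9] proved a lower bound of $\lceil n/k\rceil$ and conjectured that $n-k+1$ is optimal (see also [14]). To our knowledge, no better lower bound has been published for anonymous processes or for binary registers. For $k=n/10$, the known bounds leave everything from ten to linearly many registers possible.

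We close this gap up to a constant factor in both settings:

- Anonymous processes need at least $(\lfloor n/2\rfloor-k)/2$ registers of any size. This is asymptotically tight for $k\le(1/2-\varepsilon)n$.
- Arbitrary processes need at least $(n-k)/(b+2)$ registers with $b$ values each. For constant $b$ and inputs in $\{0,\dots,k\}$, this is asymptotically tight for $k\le(1-\varepsilon)n$. If $b\ge3$ and atomic snapshots are available, it is asymptotically tight for every $k<n$.

We do not prove the full conjecture. The exact constant remains open. For unbounded registers, we obtain no linear bound when all processes have distinct identifiers, or when they are anonymous and $k\ge(1/2-o(1))n$.

Our starting point is the analysis of non-atomic networks by Esparza, Ganty and Majumdar [10]. It rests on two facts. A *copycat* can follow another process step by step and repeat one of its writes later. A *useless write*, one that is overwritten at once, goes unnoticed. With unboundedly many processes, every written value can therefore be restored at will.

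We have only $n$ processes, so we must recycle copycats. We keep one in reserve for each value currently in memory. Once that value has been overwritten, the copycat's write may be inserted into the *past*, to hide a solo execution of another process. If nobody needs the write, it is placed next to the original, where it has no effect. Either way, the copycat is free again. A priority scheme ensures that no write is used twice and that some hidden execution reaches a decision. An algorithm with too few registers thus yields a deterministic solution of $k$-set agreement that tolerates $k$ crashes, which is impossible.

*Related Works.* Hiding steps behind pending writes goes back to Burns and Lynch [6]. Copycats appear, under the name *clones*, in the work of Fich, Herlihy and Shavit [11], who proved an $\Omega(\sqrt n)$ bound for consensus. Gelashvili [12] proved an $\Omega(n)$ bound for anonymous consensus. We borrow his device of running processes in pairs, with one member trailing behind to restore a register. Zhu [16] proved a bound of $n-1$ for consensus with identifiers.

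Delporte-Gallet, Fauconnier, Kuznetsov and Ruppert [8] used clones to show that anonymous $k$-set agreement needs more than $\sqrt{n/k-2}$ registers. They also proved the bound $n-k+1$ for the harder *repeated* problem. Ovens [14] showed that consensus needs $(n-2)/(3b+1)$ readable swap objects with $b$ values.

The closest work is the revisionist simulation of [9]. From it we take the reduction to the impossibility of set agreement, the insertion of solo executions into the past, and the use of priorities and posted snapshots. Posting snapshots to help other processes originates in [1]. In [9], a simulator of an algorithm with $m$ registers owns up to $m$ processes, all of which are lost if it crashes. This is the source of the division by $k$. Our simulators own one or two processes each and share their copycats, so the costs of crashes and of registers add up instead of multiplying. The termination proof is a finite-injury argument of the kind used in computability theory.

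## 2 Formal Model: Register Algorithms

*Preliminaries.* Fix $1\le k<n$. There are $m$ registers, numbered $1,\dots,m$, with values in a possibly infinite set $G$. A *memory* is a vector $\mu\in G^m$, and $\mu_0$ is the initial memory.

A *program* is a labeled transition system with one initial state for each input in $\{0,\dots,k\}$. It may be infinite and nondeterministic. Its transitions are of three kinds:

- a read $r(\mu)$, enabled when the memory is $\mu$;
- a write $w(a,g)$, which sets register $a$ to $g$;
- a decision $d(v)$, which ends the computation of the process.

Reads thus return atomic snapshots. An ordinary read of register $a$ is the special case in which the possible next states depend only on $\mu(a)$. Our lower bounds hold for both kinds of read. The upper bounds we quote use ordinary reads unless stated otherwise.

*Algorithms.* An *algorithm* assigns a program to each of $n$ processes. It is *anonymous* if all the programs are equal. A *configuration* consists of a memory and a state for each process. An *execution* starts from $\mu_0$ and the initial states for some inputs, and interleaves enabled transitions of the processes. A *solo path* from $(q,\mu)$ is a finite sequence of transitions that a process can take alone from state $q$ and memory $\mu$.

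*The set agreement problem.* An algorithm *solves $k$-set agreement* if it has the following properties.

- *Validity:* in every execution, each decided value is the input of some process.
- *Agreement:* in every execution, at most $k$ values are decided.
- *Solo termination:* in every reachable configuration, every undecided process has a solo path that ends with a decision.

This covers obstruction-free algorithms. It also covers randomized wait-free algorithms, by viewing coin flips as nondeterministic choices [11]. Allowing more than $k+1$ inputs can only make the problem harder.

*Resilient protocols.* Our reduction targets a second model, whose processes we call *simulators*. There are $N$ of them. They are deterministic, have identifiers $1,\dots,N$, and have unrestricted local computation. Each owns a shared component of unbounded size. A simulator can atomically *update* its own component or take a *snapshot* of all components. These operations have a wait-free implementation from registers [1]. We call the executions of this model *runs*.

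A protocol is a *$k$-resilient solution of $k$-set agreement* if two conditions hold for all inputs in $\{0,\dots,k\}$. First, in every run at most $k$ values are output, each of them the input of some simulator. Second, if at most $k$ simulators crash, then all the others produce an output.

**Theorem 1 ([2, 13, 15]; see also [3]).** *For $N>k$, there is no $k$-resilient solution of $k$-set agreement for $N$ simulators.*

## 3 Simulation and Progress

Fix an algorithm $\mathcal A$ that solves $k$-set agreement with $m$ registers. We construct a protocol for $N$ simulators and prove two properties of it. The Simulation Lemma says that all outputs of a run are decided in a single execution of $\mathcal A$. The Progress Lemma bounds, in terms of the registers alone, the number of simulators that can wait forever.

### 3.1 The protocol

*Teams.* Simulator $i$ controls a set of processes of $\mathcal A$, called *team $i$*. The teams are disjoint. We treat two cases together.

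- *Pairs:* every team consists of two processes with the same program.
- *Singletons:* every team consists of one process, and $G=\{0,\dots,b-1\}$.

The members of team $i$ receive the input of simulator $i$. Processes outside the teams receive the input of simulator 1 and take no steps.

Whenever the program of team $i$ has a solo path from $(q,\mu)$ ending with a decision, fix one such path and call it $\mathrm{solo}_i(q,\mu)$.

A pair whose members are in the same state can follow any solo path *in lockstep*: one member takes a transition, and the other repeats it immediately. The repetition is enabled and leaves the memory unchanged. This is the observation behind the Copycat Lemma of [10].

*Requests and tickets.* Simulators announce writes by publishing requests. A *request* $(i,a,t,g)$ states that team $i$ is about to write $g$ to register $a$. The positive integer $t$ is its *ticket*, and tickets order the writes to $a$. A ticket is *admissible* for $i$ and $g$ if

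$$t\equiv i \pmod N \quad\text{(pairs)},\qquad\qquad t\equiv g\pmod b\quad\text{(singletons)}.$$

We say that $(a,t)$ is *backed* if the teams that have requested ticket $t$ for register $a$ contain at least two processes in total. One request suffices for pairs, and two are needed for singletons.

Let $\mathrm{top}(a)$ be the largest $t$ such that $(a,t)$ is backed, or $0$ if there is none. The *simulated memory* $\mathrm{mem}$ assigns to $a$ the value in the requests for $(a,\mathrm{top}(a))$, or $\mu_0(a)$ if $\mathrm{top}(a)=0$. Lemma 1 shows that this value is unique.

**Example 1.** Consider singletons with $b=2$ and $\mathrm{top}(a)=10$. Team 1 wants to write $1$ to $a$ and requests ticket 11. Team 2 wants to write $0$ and requests ticket 12. Neither write is visible yet. If team 3 also requests ticket 12, then $\mathrm{top}(a)$ becomes 12 and $\mathrm{mem}(a)=0$. In the simulated execution, team 1 performs a useless write and team 3 overwrites it. Team 2 stays in reserve and can restore the value $0$ once.

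*The code.* The component of simulator $i$ has four fields:

- a set $R_i$ of requests, initially empty;
- a counter $c_i$, initially $0$;
- a posted snapshot $H_i$, initially $\bot$;
- a decision $D_i$, initially $\bot$.

The result of a snapshot is a *view*. For a view $V$, we write $V.c_j$, $V.H_j$, $V.\mathrm{top}$ and $V.\mathrm{mem}$ for the values it determines.

Simulator $i$ runs the code below, in which all variables other than these four fields are local. In addition, whenever a snapshot shows some $D_j\ne\bot$, the simulator outputs the first such value and halts.

```
 1  q := the initial state of team i for the input of simulator i
 2  repeat forever
 3      U := snapshot();  H_i := U;  W := ∅
 4      repeat forever
 5          c_i := c_i + 1;  M := snapshot()
 6          while some M.H_j is a view with (M.H_j).c_i = c_i do
                M := M.H_j, for the least such j
 7          repeat V := snapshot() until
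                V.c_j > U.c_j for some j < i, or
                V.top(a) > M.top(a) for all a in W
 8          if V.c_j > U.c_j for some j < i then go to line 3
 9          split solo_i(q, M.mem) as σ e σ', where e is the first
                decision or write to a register outside W;
            q := the target state of e
10          if e is a decision d(v) then D_i := v; output v; halt
11          let e be the write w(a,g);
            t := the least ticket > V.top(a) admissible for i and g
12          R_i := R_i ∪ {(i,a,t,g)};  W := W ∪ {a}
13          repeat V' := snapshot() until
                V'.top(a) > t, or
                V' contains a request for (a,t) by a team j < i
```

Intuitively, $M$ identifies a moment at which the team will be deemed to have run alone, and $W$ is the set of registers whose modification can be hidden. Line 7 waits until the values that these registers had at that moment have been overwritten. The team then runs, in the past, until it decides or is about to write outside $W$. In the second case the write is published and $W$ grows. Simulators with smaller numbers have priority: when one of them increments its counter, simulator $i$ starts again with $W=\emptyset$. It keeps its state $q$.

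*Epochs, rounds and marks.* The steps of a run are its snapshots, its updates and its executions of line 9. We number them consecutively and call these numbers *times*. For now, let a simulator stop if the path required on line 9 does not exist. Lemma 4 shows that this never happens.

An *epoch* of simulator $i$ lasts from an update of $H_i$ to the next one, or forever if there is no next one. The view $U$ posted by the update is the *view of the epoch*. A *round* is an iteration of lines 5–13, and it starts with the increment of $c_i$. The value of $M$ after line 6 is the *mark* of the round. The *time of the mark* is the time of the snapshot that originally returned this view, possibly to another simulator.

**Lemma 1.** *In every run:*

1. *$\mathrm{top}(a)$ never decreases, and $\mathrm{top}(a)\ge t$ when a simulator that requested $(a,t)$ leaves line 13;*
2. *all requests for the same $(a,t)$ carry the same value;*
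3. *at the start of a round, $\mathrm{top}(a)$ is larger than at the start of the epoch, for every $a\in W$.*

*Proof.* (1) Requests are never removed. When the simulator leaves line 13, either $\mathrm{top}(a)>t$, or two different teams have requested $(a,t)$, which is then backed.

(2) For singletons, the ticket determines the value. For pairs, it determines the team. By (1) and line 11, no team requests the same $(a,t)$ twice.

(3) Register $a$ entered $W$ in an earlier round of the same epoch, with some ticket $t$. We had $\mathrm{top}(a)<t$ at the last snapshot on line 7 of that round, and $\mathrm{top}(a)\ge t$ at its end. ∎

**Lemma 2.** *The loop on line 6 terminates. Suppose that a round of simulator $i$ sets $c_i$ to $c$ and obtains the mark $M$. Then:*

1. *$M.c_i=c$, and the time of $M$ lies after the start of the round and before its line 7;*
2. *the time of $M$ does not lie in any epoch, of any simulator, whose view $U$ satisfies $U.c_i=c$.*

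*Proof.* Each iteration replaces $M$ by a view taken strictly earlier, so the loop terminates. It preserves $M.c_i=c$, which can hold only for views taken after the increment. This proves (1).

If $M$ had been taken during such an epoch of simulator $j$, then $M.H_j=U$, and the loop would not have stopped at $M$. This proves (2). ∎

### 3.2 Simulation

A round is *committed* once it has successfully executed line 9. A committed round with mark $M$ *claims* $(a,M.\mathrm{top}(a))$ for every $a$ that was in $W$ at the start of the round. These are the writes that must be repeated to hide its path $\sigma$. We first show that one copycat per ticket is enough.

**Lemma 3 (Exclusion Lemma).** *Every claimed $(a,t)$ has $t\ge1$ and is claimed by only one round.*

*Proof.* Let $\rho$ be a round of simulator $j$ that claims $(a,t)$. Let $U$ be the view of its epoch, and let $V$ be its last view on line 7.

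By Lemmas 1(3) and 2(1), $\mathrm{top}(a)<t$ at the start of the epoch. In particular, $t\ge1$. Since $\rho$ passed line 8, it left line 7 with $V.\mathrm{top}(a)>t$. Hence:

> (∗) Every snapshot showing $\mathrm{top}(a)=t$ is taken during the epoch of $\rho$ and before $V$.

Suppose that another round $\rho'$, of simulator $i$ and with mark $M'$, also claims $(a,t)$. By symmetry we may assume that either $i<j$, or $i=j$ and $\rho'$ comes after $\rho$. Since $M'.\mathrm{top}(a)=t$, statement (∗) applies to $M'$.

If $i=j$, then $M'$ is taken after $V$ by Lemma 2(1), contradicting (∗).

If $i<j$, then $V.c_i=U.c_i$, because $\rho$ passed line 8. Counters never decrease, so (∗) gives $M'.c_i=U.c_i$. But (∗) also places $M'$ in an epoch with view $U$. This contradicts Lemma 2(2) for $\rho'$. ∎

**Lemma 4 (Simulation Lemma).** *The path required on line 9 always exists. Moreover, for every finite run there is an execution of $\mathcal A$, with inputs as in Section 3.1, in which every value written to some $D_i$ is decided.*

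*Proof.* Fix a finite run. Throughout the proof, requests, committed rounds and claims are those of the *whole* run. Write $\mathrm{top}_\tau$ and $\mathrm{mem}_\tau$ for the values just after time $\tau$. Each request comes from a committed round, and its *write* is the transition $e$ of that round.

If $(a,t)$ is claimed, then $t\ge1$ and $\mathrm{top}(a)=t$ at some time, so $(a,t)$ is backed. Choose one process from the lowest-numbered team that requests $(a,t)$, and call it the *copycat* of $(a,t)$.

*Construction.* We define a sequence of transitions $E=E_1E_2\cdots$, with one block $E_\tau$ for each time $\tau$.

- **(A)** Suppose step $\tau$ raises $\mathrm{top}(a)$ from $t'$ to $t$. Go through all requests $(j,a,u,g)$ with $t'<u\le t$, in nondecreasing order of $u$, including those published after $\tau$. For each of them, let every member of team $j$ perform the write. The one exception is that, if $(a,t)$ is claimed, its copycat does not write here.
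- **(B)** Suppose $\tau$ is the time of the mark of one or more committed rounds. Treat these rounds one after the other, in any order. For each round, let its team follow $\sigma$, and also $e$ if $e$ is a decision. A pair does so in lockstep. Then, for each $(a,t)$ claimed by the round, let the copycat of $(a,t)$ perform the write omitted in (A).

All other blocks are empty. The cases are disjoint, because (A) concerns updates and (B) concerns snapshots. By Lemma 3, each write omitted in (A) is performed exactly once in (B).

*The memory is consistent.* We show by induction on $\tau$ that all reads in $E_\tau$ are enabled and that the memory after $E_\tau$ is $\mathrm{mem}_\tau$.

In case (A), only register $a$ is written. At least two processes back $(a,t)$, and at most one is omitted. So the last write of the block has ticket $t$ and writes $\mathrm{mem}_\tau(a)$.

In case (B), the memory at the start of the block is $M.\mathrm{mem}=\mathrm{mem}_\tau$, where $M$ is the common mark of the rounds. The path $\sigma$ of the first round is a solo path from this memory and writes only to registers in $W$. The copycats then reset each $a\in W$ to $M.\mathrm{mem}(a)$. So the memory is restored, and the same argument applies to the next round of the block.

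In all other cases $\mathrm{mem}$ does not change.

*Every process follows its program.* Let $p$ be a member of team $i$. The committed rounds of simulator $i$ produce a path $\sigma_1e_1\sigma_2e_2\cdots$ of the program of $p$, starting from its initial state. We show that the transitions of $p$ in $E$ form a prefix of this path.

Let $\tau_h$ be the time of the mark of the $h$-th committed round, so that $p$ performs $\sigma_h$ in $E_{\tau_h}$. If $e_h$ is a decision, it follows in the same block, and there is no later round. If $e_h$ is a write that has not been requested by the end of the run, it does not occur in $E$, and again there is no later round.

Otherwise $e_h$ has a request $(i,a,u,g)$. We prove two facts.

1. *If $p$ performs $e_h$ in $E_\theta$, then $\tau_h<\theta$.* In both (A) and (B) we have $\mathrm{top}_\theta(a)\ge u$. On the other hand, Lemma 2(1) and line 11 give $\mathrm{top}_{\tau_h}(a)\le V.\mathrm{top}(a)<u$.

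2. *If the round leaves line 13 at time $\lambda$, then $p$ performs $e_h$ in a block $E_\theta$ with $\theta<\lambda$.* By Lemma 1(1), $\mathrm{top}(a)$ first reaches or exceeds $u$ before $\lambda$. Process $p$ writes in the block of that step, unless $(a,u)$ is claimed and $p$ is its copycat. In that case no team $j<i$ requests $(a,u)$, so line 13 was left because $\mathrm{top}_\lambda(a)>u$. The copycat writes at the time $\theta$ of a mark with $\mathrm{top}_\theta(a)=u$. Hence $\theta<\lambda$ again.

A later round of simulator $i$ can start only after $\lambda$, and by Lemma 2(1) the time of its mark is later still. So $p$ performs $e_h$ after $\sigma_h$ and before the block of any later mark of simulator $i$.

Thus $E$ is an execution of $\mathcal A$. By (B), every value written to some $D_i$ is decided in it.

*Line 9 is well defined.* Suppose that, at the end of the run, simulator $i$ is about to execute line 9 with state $q$ and a mark $M$ of time $\tau$. All its earlier committed rounds have left line 13. By fact 2, its team has performed all their transitions before $E_\tau$. The current round is not yet committed and contributes nothing to $E$.

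So after $E_1\cdots E_\tau$, the members of team $i$ are undecided and in state $q$, and the memory is $M.\mathrm{mem}$. This configuration is reachable, so $\mathrm{solo}_i(q,M.\mathrm{mem})$ exists by solo termination. ∎

### 3.3 Progress

Let $B=2m$ for pairs, and $B=(b+2)m$ for singletons.

**Lemma 5 (Progress Lemma).** *In a run in which no $D_i$ is ever written, at most $B$ simulators take infinitely many steps.*

*Proof.* We first show, by induction on $i$, that simulator $i$ starts finitely many rounds. Every round of an epoch except the last adds a new register to $W$. So an epoch has at most $m+1$ rounds. From one epoch to the next, $\sum_{j<i}U.c_j$ strictly increases, and by the induction hypothesis this sum is bounded. So there are finitely many epochs.

It follows that the run contains finitely many updates. Let $\mathrm{top}^*(a)$ be the final value of $\mathrm{top}(a)$. A simulator that takes infinitely many steps must eventually stay on line 13 or on line 7 forever. We count the two kinds separately.

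*Line 13.* Suppose simulator $i$ waits forever after requesting $(a,t)$. Then $t\ge\mathrm{top}^*(a)$, and $i$ is the lowest-numbered team that requests $(a,t)$. So different waiting simulators have different $(a,t)$.

For pairs, $(a,t)$ is backed, so $t=\mathrm{top}^*(a)$. This leaves $m$ possibilities. For singletons, line 11 gives $\mathrm{top}^*(a)\le t\le\mathrm{top}^*(a)+b$. This leaves $(b+1)m$ possibilities.

*Line 7.* Suppose simulator $i$ waits forever with mark $M_i$. Then its set $W$ contains a register $a_i$ with

$$M_i.\mathrm{top}(a_i)=\mathrm{top}^*(a_i).$$

We show that these registers are distinct. Let $i<j$ both wait forever on line 7, and let $U$ be the view of the last epoch of $j$. Since $j$ keeps waiting, $U.c_i$ is the final value of $c_i$, which was set in the last round of $i$.

The last epoch of $j$ never ends. So, by Lemma 2(2), $M_i$ was taken before that epoch began. By Lemma 1(3), $\mathrm{top}(a_j)$ increased during the epoch. Hence $M_i.\mathrm{top}(a_j)<\mathrm{top}^*(a_j)$, and $a_j\ne a_i$.

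At most $m$ simulators therefore wait forever on line 7. Adding the two counts gives $B$. ∎

The two lemmas limit the number of teams.

**Proposition 1.** *For both pairs and singletons, $N\le k+B$.*

*Proof.* Suppose $N>k+B$. We show that the protocol contradicts Theorem 1.

Every output has been written to some $D_i$. By Lemma 4, the outputs of a finite run are all decided in one execution of $\mathcal A$, in which every process has the input of some simulator. By agreement and validity of $\mathcal A$, there are at most $k$ different outputs, and each is the input of a simulator. The same holds for an infinite run, since all its outputs occur in a finite prefix.

Now consider a run with at most $k$ crashes. If no $D_i$ were ever written, no simulator would halt. At least $N-k>B$ simulators would then take infinitely many steps, contradicting Lemma 5. So some $D_i$ is written. Every simulator that does not crash either sees a decision in a snapshot or reaches line 10 itself, and so produces an output. ∎

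## 4 Space Complexity of Set Agreement

We now derive the lower bounds and compare them with upper bounds. The following table summarizes the results for inputs in $\{0,\dots,k\}$.

| Processes | Registers | Lower bound | Upper bound |
|---|---|---|---|
| anonymous | unbounded | $(\lfloor n/2\rfloor-k)/2$ | $n-k+1$ [4] |
| with identifiers | binary | $(n-k)/4$ | $2n-1$ (from [5]) |
| either | three-valued, with snapshots | $(n-k)/5$ | $2(n-k)+1$ |

### 4.1 Anonymous processes

The argument does not need all processes to be identical. It only needs many of them to share a program with another process.

**Theorem 2.** *An algorithm that solves $k$-set agreement for $n$ processes with at most $\ell$ distinct programs uses at least*

$$\frac{\lceil (n-\ell)/2\rceil-k}{2}$$

*registers. In particular, an anonymous algorithm uses at least $(\lfloor n/2\rfloor-k)/2$ registers.*

*Proof.* Pair up processes with the same program. At most one process per program is left over, so we can form $N=\lceil(n-\ell)/2\rceil$ pairs. If $N\le k$ there is nothing to prove. Otherwise Proposition 1 gives $N\le k+2m$. For $\ell=1$ we have $N=\lfloor n/2\rfloor$. ∎

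The algorithm of [4] is anonymous and obstruction-free, and uses $n-k+1$ registers. Together with Theorem 2, it gives the following.

**Corollary 1.** *Fix $\varepsilon>0$. For $1\le k\le(1/2-\varepsilon)n$, the number of registers necessary and sufficient for anonymous obstruction-free $k$-set agreement is $\Theta(n)$.*

### 4.2 Bounded registers

With bounded registers, a copycat need not share the program or the history of the process it copies. It only has to be about to write the same value.

**Theorem 3.** *An algorithm that solves $k$-set agreement for $n$ processes, using registers with at most $b$ values each, uses at least $(n-k)/(b+2)$ registers.*

*Proof.* Rename the values of each register so that $G=\{0,\dots,b-1\}$, and form $N=n$ singleton teams. Proposition 1 gives $n\le k+(b+2)m$. ∎

The matching upper bounds are standard, and we recall them in Appendix A.

**Corollary 2.** *Fix $b\ge2$ and $\varepsilon>0$, and let the inputs be $\{0,\dots,k\}$. For $1\le k\le(1-\varepsilon)n$, the number of $b$-valued registers necessary and sufficient for obstruction-free $k$-set agreement is $\Theta(n)$. If $b\ge3$ and reads return snapshots, this number is $\Theta(n-k)$ for all $1\le k<n$, with or without identifiers.*

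## A Upper Bounds for Bounded Registers

In both algorithms below, a process whose input is at least 2 decides its input at once.

*Binary registers.* Processes with input 0 or 1 run Bowman's obstruction-free binary consensus algorithm, which uses $2n-1$ binary registers [5] (see also [14]). At most one of the values 0 and 1 is decided, so at most $k$ values are decided in total.

*Three-valued registers with snapshots.* We use the usual majority rule on $2(n-k)+1$ registers with values in $\{\bot,0,1\}$, initially $\bot$. A process with input 0 or 1 repeatedly takes a snapshot. If all registers hold the same bit, it decides that bit. Otherwise it chooses the bit that occurs more often, using its input to break ties, and writes it to the first register that does not hold it.

Only input bits are ever written, which gives validity. A process running alone chooses the same bit at every snapshot and eventually fills the memory with it, which gives solo termination.

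For agreement, suppose that all $k+1$ values are decided. Then each of $2,\dots,k$ is an input, so at most $n-k+1$ processes use the registers. Consider the first snapshot in which all registers hold the same bit $u$. At that time at most $n-k$ other processes have a pending write. By induction, every later snapshot shows $u$ in at least $n-k+1$ registers, so every write chosen later is a write of $u$. Hence $1-u$ is never decided, a contradiction. ∎
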